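\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}

\title{A short proof for the generalized Tur\'an number of vertex-disjoint paths of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wu and Yuan on the maximum number of $s$-cliques in a graph without $k$ vertex-disjoint paths of length two, including the description of the extremal graphs. The proof rests on a count of triangles and one weighted double count.
\end{abstract}

\section{Introduction}

Tur\'an \cite{Turan} found the largest number of edges in a graph with given order and bounded clique number, and Zykov \cite{Zykov} showed that the same graph also has the most cliques of every other size. Both results are instances of a problem studied systematically by Alon and Shikhelman \cite{AS}. Call a graph \emph{$F$-free} if it has no subgraph isomorphic to $F$. The problem is to determine $\ex(n,T,F)$, the largest number of copies of $T$ in an $F$-free graph of order $n$.

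Here $T$ is the complete graph $K_s$, and $F$ is $kP_3$, the disjoint union of $k$ paths with three vertices each. For $s=2$, Gorgol \cite{Gorgol} gave two constructions, and Bushaw and Kettle \cite{BK} proved that one of them is optimal for large $n$. The value for every $n$ is due to Yuan and Zhang \cite{YZ} and, independently, to Campos and Lopes \cite{CL}.

We write $N(K_s,G)$ for the number of $s$-cliques of $G$, and identify a clique with its vertex set. The disjoint union and the join of two graphs are written $G_1\cup G_2$ and $G_1+G_2$. The graph $M_t$ has $t$ vertices and $\lfloor t/2\rfloor$ disjoint edges, and $I_t$ has $t$ vertices and no edges. A graph of order $t$ is $P_3$-free exactly when it is a subgraph of $M_t$. For $n\ge 3k$, the two constructions are
\[
H_0=K_{3k-1}\cup M_{n-3k+1}
\qquad\text{and}\qquad
H_1=K_{k-1}+M_{n-k+1}.
\]
For $s\ge3$ we have $N(K_s,H_0)=\binom{3k-1}{s}$ and
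\begin{equation}\label{eq:H1}
N(K_s,H_1)=\binom{k-1}{s}+(n-k+1)\binom{k-1}{s-1}
+\left\lfloor\frac{n-k+1}{2}\right\rfloor\binom{k-1}{s-2}.
\end{equation}

The next theorem was conjectured by Chen, Yang, Yuan and Zhang \cite{CYYZ}. After partial results of Gao, Li, Lu, Sun and Yuan \cite{GLLSY}, it was proved in full by Wu and Yuan \cite{WY}.

\begin{theorem}[Wu and Yuan \cite{WY}]\label{thm:main}
Let $k\ge1$, $n\ge 3k$ and $s\ge3$. Then
\[
\ex(n,K_s,kP_3)=\max\{N(K_s,H_0),\,N(K_s,H_1)\}.
\]
If $s\le 3k-1$ and $G$ is extremal, then $G\subseteq H_1$ or $K_{3k-1}\cup I_{n-3k+1}\subseteq G\subseteq H_0$.
\end{theorem}

The proof in \cite{WY} uses the Lov\'asz form of the Kruskal--Katona theorem and the edge theorem of \cite{YZ}. These lead to two families of binomial sums, and the longest part of that proof shows that each family is maximized at an endpoint. The proof below needs neither theorem, and it has no such optimization.

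In outline, we split the vertices of a $kP_3$-free graph into a set $W$ of size $q$, a set $S$ of $3a$ vertices of small degree, and a $P_3$-free remainder, where $a+q=k-1$. At most $\frac{q}{k-1}N(K_s,H_1)$ of the $s$-cliques avoid $S$. The main point is that at most $\frac{a}{k-1}N(K_s,H_0)$ of them meet $S$. We check this for triangles, and a weighted double count carries it to all $s$. The total is then at most a weighted average of $N(K_s,H_0)$ and $N(K_s,H_1)$.

Two ingredients are due to Wu and Yuan \cite[Section~2]{WY}: the passage to a subgraph of bounded degree, and the triangle bound in that subgraph. They appear below, with shorter proofs, as Lemmas~\ref{lem:partition} and~\ref{lem:inner}. What is new is the separate treatment of the cliques meeting $S$, in Lemmas~\ref{lem:triangles} and~\ref{lem:step}, and the resulting weighted average.

\section{Auxiliary lemmas for \texorpdfstring{$kP_3$}{kP3}-free graphs}

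Throughout this section, $k\ge2$ and $G$ is a $kP_3$-free graph of order $n\ge3k$. Write $\nu_3(H)$ for the largest number of vertex-disjoint copies of $P_3$ in a graph $H$. We begin with the partition, whose parts are allowed to be empty.

\begin{lemma}\label{lem:partition}
There are integers $a,q\ge0$ with $a+q=k-1$ and a partition $V(G)=W\cup S\cup R$ with $|W|=q$ and $|S|=3a$ such that
\begin{enumerate}
\item[(i)] $G[R]$ is $P_3$-free;
\item[(ii)] $G-W$ has maximum degree at most $3a+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a maximal vertex set with $|W|+\nu_3(G-W)\le k-1$; the empty set satisfies this inequality. Put $q=|W|$, $a=k-1-q$ and $H=G-W$, so that $\nu_3(H)\le a$.

Let $v\in V(H)$. The maximality of $W$ gives $\nu_3(H-v)\ge a$, so $H-v$ contains $a$ disjoint copies of $P_3$. Call their vertex set $S_v$. Since $\nu_3(H)\le a$, the graph $H-S_v$ is $P_3$-free, and $v$ has at most one neighbor in it. This proves (ii). For (i), take $S=S_v$ for any one vertex $v$ of $H$, and let $R=V(H)\setminus S$.
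\end{proof}

Fix such a partition. We first count the triangles avoiding $W$, using Goodman's method of counting triples \cite{Goodman}.

\begin{lemma}\label{lem:inner}
We have $N(K_3,G-W)\le\binom{3a+2}{3}$. If $a\ge1$ and equality holds, then $S$ lies in a clique of size $3a+2$.
\end{lemma}

\begin{proof}
Put $t=3a$. For $x\in S$, let $d_x$ and $r_x$ be the numbers of neighbors of $x$ in $S$ and in $R$, and let $\bar d_x=t-1-d_x$. By (ii), $r_x\le\bar d_x+2$. Let $T_i$ be the number of triangles of $G-W$ with exactly $i$ vertices in $S$. Then $T_0=0$ by (i), and
\begin{equation}\label{eq:T}
2T_1\le\sum_{x\in S}r_x,\qquad
2T_2\le\sum_{x\in S}d_xr_x,\qquad
2T_3\le2\binom t3-\sum_{x\in S}d_x\bar d_x.
\end{equation}
The first inequality holds because the edges of $G[R]$ are disjoint. The second counts each triangle at both of its vertices in $S$. For the third, $\sum_x d_x\bar d_x$ is twice the number of triples in $S$ that span one or two edges. Adding the three inequalities gives
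\begin{align*}
N(K_3,G-W)
&\le\binom t3+\frac12\sum_{x\in S}\bigl((d_x+1)(\bar d_x+2)-d_x\bar d_x\bigr)\\
&=\binom t3+\frac12\sum_{x\in S}(2t-\bar d_x)
\le\binom t3+t^2=\binom{t+2}{3}.
\end{align*}

Suppose that $a\ge1$ and equality holds. Then $\bar d_x=0$ and $r_x=2$ for every $x\in S$; in particular, $S$ is a clique. Fix $x\in S$. Equality in the first two parts of \eqref{eq:T} shows that the two neighbors of $x$ in $R$ are adjacent to each other and to every other vertex of $S$. Together with $S$ they form the required clique.
\end{proof}

Let $c_s$ be the number of $s$-cliques of $G$ that meet $S$. These cliques may use vertices of $W$. For triangles, a crude bound on the contribution of $W$ is enough.

\begin{lemma}\label{lem:triangles}
We have $c_3\le\frac{a}{k-1}\binom{3k-1}{3}$, and the inequality is strict if $a,q\ge1$.
\end{lemma}

\begin{proof}
A triangle meeting $S$ has zero, one or two vertices in $W$. By (ii), at most $3a(3a+1)$ edges of $G-W$ meet $S$. Hence, by Lemma~\ref{lem:inner},
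\begin{align*}
c_3&\le\binom{3a+2}{3}+3a(3a+1)q+3a\binom q2\\
&\le a\left[\binom{3a+2}{2}+(3a+2)\,3q+\binom{3q}{2}\right]
=a\binom{3k-1}{2}=\frac{a}{k-1}\binom{3k-1}{3}.
\end{align*}
Here we used $\binom{3a+2}{3}=a\binom{3a+2}{2}$ and $(3a+2)+3q=3k-1$. The second inequality holds term by term, and it is strict in the middle term if $a,q\ge1$.
\end{proof}

It remains to pass to larger cliques. Counting one-vertex extensions of cliques is a standard way to do this in graphs of bounded degree; see, for example, Cutler and Radcliffe \cite{CR}. In our setting, deleting a vertex from a clique may leave a clique that misses $S$. We make up for this loss by counting the vertices of $W$ twice.

\begin{lemma}\label{lem:step}
For $4\le s\le3k-1$,
\[
\frac{c_s}{\binom{3k-1}{s}}\le\frac{c_{s-1}}{\binom{3k-1}{s-1}}.
\]
\end{lemma}

\begin{proof}
Give weight $2$ to each vertex of $W$ and weight $1$ to every other vertex. Consider the pairs $(A,v)$ such that $A$ is an $(s-1)$-clique meeting $S$ and $A\cup\{v\}$ is an $s$-clique. Give each pair the weight of $v$.

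First fix $A$, and choose $x\in A\cap S$. By (ii), the neighbors of $x$ have total weight at most $3a+1+2q\le3k-2$, and $s-2$ of them lie in $A$. So the pairs with this $A$ have total weight at most $3k-s$.

Next fix an $s$-clique $B$ meeting $S$, and consider the pairs with $A\cup\{v\}=B$. If $|B\cap S|\ge2$, then each of the $s$ vertices of $B$ can serve as $v$. If $|B\cap S|=1$, then each of the other $s-1\ge3$ vertices can serve as $v$, and at least one of them lies in $W$, since $G[R]$ has no triangle. In both cases these pairs have total weight at least $s$.

Thus $s\,c_s\le(3k-s)\,c_{s-1}$. The lemma follows because $s\binom{3k-1}{s}=(3k-s)\binom{3k-1}{s-1}$.
\end{proof}

\section{Proof of the main theorem}

Every $P_3$ in $H_0$ lies in the clique $K_{3k-1}$, and every $P_3$ in $H_1$ meets the clique $K_{k-1}$. So both graphs are $kP_3$-free, which gives the lower bound. If $s\ge3k$, then $K_s$ contains $kP_3$, and both sides of the formula are zero. We may therefore assume that $3\le s\le3k-1$, and in particular that $k\ge2$.

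\subsection{The upper bound}

Let $G$ be any $kP_3$-free graph of order $n$, partitioned as in Lemma~\ref{lem:partition}. By Lemmas~\ref{lem:step} and~\ref{lem:triangles},
\begin{equation}\label{eq:meet}
\frac{c_s}{N(K_s,H_0)}=\frac{c_s}{\binom{3k-1}{s}}
\le\frac{c_3}{\binom{3k-1}{3}}\le\frac{a}{k-1}.
\end{equation}
A clique avoiding $S$ consists of vertices of $W$ and at most two vertices of $R$. Since $|R|=n-q-3a\le n-k+1$ and the edges of $G[R]$ are disjoint,
\[
N(K_s,G)-c_s\le\binom qs+(n-k+1)\binom q{s-1}
+\left\lfloor\frac{n-k+1}{2}\right\rfloor\binom q{s-2}
\le\frac{q}{k-1}N(K_s,H_1).
\]
The last step is a termwise comparison with \eqref{eq:H1}. It uses $\binom qj\le\frac q{k-1}\binom{k-1}{j}$ for $j\ge1$, which is clear for $q=0$ and otherwise amounts to $\binom{q-1}{j-1}\le\binom{k-2}{j-1}$. As $a+q=k-1$, we conclude that
\begin{equation}\label{eq:average}
N(K_s,G)\le\frac{a}{k-1}N(K_s,H_0)+\frac{q}{k-1}N(K_s,H_1)
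\le\max\{N(K_s,H_0),\,N(K_s,H_1)\}.
\end{equation}

\subsection{Characterization of the extremal graphs}

Suppose that $G$ is extremal. Then equality holds in \eqref{eq:average}, and hence throughout \eqref{eq:meet}. By Lemma~\ref{lem:triangles}, either $a=0$ or $q=0$.

If $a=0$, then $|W|=k-1$ and $G-W=G[R]$ is $P_3$-free. Hence $G\subseteq H_1$.

If $q=0$, then $W=\emptyset$, $a=k-1\ge1$ and $N(K_3,G)=c_3=\binom{3a+2}{3}$. By Lemma~\ref{lem:inner}, $S$ lies in a clique of size $3k-1$. By (ii), $G$ has maximum degree at most $3k-2$, so this clique is a component of $G$. All other vertices lie in $R$ and thus induce a $P_3$-free graph. Hence $K_{3k-1}\cup I_{n-3k+1}\subseteq G\subseteq H_0$, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
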